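\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Almost abelianity by smooth metrics]{Almost abelianity for K\"ahler varieties with nef anticanonical bundle: a proof by smooth metrics}
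\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact klt K\"ahler variety and let $(X,\Delta)$ be a log canonical pair with $-(K_X+\Delta)$ nef. Fu--Guo--Song--Wang (2026) deduced from a conjecture on RCD spaces that $\pi_1(X)$ is almost Abelian, and Guo--Song--Sturm (2026) then supplied the RCD theorem. We give a short unconditional proof that uses only smooth K\"ahler metrics on a resolution. It needs no RCD spaces, no Margulis lemma and no positivity of direct images. The main step is a gradient estimate for the heat equation which allows an $L^1$-small error in the Ricci lower bound. It shows that $\pi_1(X)$ is amenable, and an induction on the fibres of the Albanese map finishes the proof. The argument also covers compact K\"ahler manifolds with asymptotically klt anticanonical bundle.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and manifolds are complex analytic and connected. A normal variety $X$ is called \emph{klt} if $(X,\Delta_0)$ is klt for some effective $\Q$-divisor $\Delta_0$, for instance $\Delta_0=0$. A class on a compact K\"ahler variety $(X,\omega_X)$ is \emph{nef} if it has a smooth representative $\ge-\epsilon\omega_X$ for every $\epsilon>0$. A group is \emph{almost Abelian} if it has an Abelian subgroup of finite index.

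\subsection{Motivation}

Demailly--Peternell--Schneider \cite{DPS93} observed that a compact K\"ahler manifold with nef anticanonical bundle has metrics of almost nonnegative Ricci curvature in a fixed K\"ahler class. Starting from these metrics, P\u aun \cite{Pau97,Pau17} proved that its fundamental group is almost Abelian. On a singular variety the corresponding metrics are incomplete, and Riemannian comparison theorems no longer apply. We know of two earlier ways to extend P\u aun's theorem to singular K\"ahler varieties of any dimension.

\begin{itemize}
\item Fu--Guo--Song--Wang \cite{FGSW} apply the Margulis lemma of \cite{DSZZ} to the metric completions, assuming that these are RCD spaces homeomorphic to $X$. Guo--Song--Sturm \cite[Theorems 1.1 and 1.3]{GSS} removed this assumption. Their work uses uniform Sobolev and heat kernel estimates, an $L\log L$ bound for the negative Ricci curvature, Honda's RCD criterion, and holomorphic charts on Ricci limit spaces. To pass from nilpotent to Abelian groups, this route also needs the Albanese theorem of \cite{FGSW}, which rests on relative Bergman kernels, MRC fibrations and Ou's uniruledness criterion.
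\item The varieties in question are special in the sense of Campana \cite[\S 3.3]{FGSW}. One can therefore appeal to Campana's abelianity conjecture, of which a proof is given in the recent preprint \cite{OAI}.
\end{itemize}

The aim of this note is to give a direct proof. For fundamental groups of regular loci and orbifold fundamental groups, which we do not consider, see \cite{FGSW2,BF26,FS26}.

\subsection{Main results}

The first theorem is \cite[Theorem 1.1]{FGSW} without its conjectural hypothesis. It contains \cite[Corollary 1.1]{FGSW}, and in this form it is due to \cite{GSS}.

\begin{theorem}\label{thm:main}
Let $X$ be a compact klt K\"ahler variety and $\Delta$ an effective $\R$-divisor. If $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef, then $\pi_1(X)$ is almost Abelian.
\end{theorem}

The same proof gives \cite[Theorem 1.2]{FGSW}. For a compact K\"ahler manifold $(X,\theta)$, to say that $-K_X$ is pseudoeffective and \emph{asymptotically klt} means that for every $\epsilon>0$ there is a quasi-psh function $f$ with $\ric(\theta)+\ddbar f\ge-\epsilon\theta$ and $e^{-f}\in L^1$.

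\begin{theorem}\label{thm:asym}
If $X$ is a compact K\"ahler manifold and $-K_X$ is pseudoeffective and asymptotically klt, then $\pi_1(X)$ is almost Abelian.
\end{theorem}

No result of \cite{FGSW}, \cite{GSS} or \cite{OAI} is used. We prove the facts about the Albanese map that we need (Proposition \ref{prop:Alb}). We make no claim about the RCD property, or about the more general Albanese theorem of \cite{FGSW} in Fujiki's class.

\subsection{Strategy and main idea of the proof}

We work on a resolution $M$ of $X$ and proceed in four steps.

\begin{itemize}
\item[(a)] The Aubin--Yau theorem gives smooth K\"ahler metrics on $M$ with $\ric(\omega)\ge-(\epsilon+\eta)\omega$, where $\eta\ge0$ is arbitrarily small in $L^1$.
\item[(b)] For these metrics the heat flow on the universal cover still flattens bounded functions, up to an error that is small in $L^1$. Hence $\pi_1(M)$ is amenable.
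\item[(c)] A holomorphic $1$-form with values in a flat unitary Hilbert bundle takes its values in a flat subbundle of finite rank. So if $\pi_1(M)$ is infinite, some finite cover has $b_1>0$. The same computation shows that the Albanese map is a submersion in codimension one on $X$.
\item[(d)] By induction on the Albanese fibres, $\pi_1(M)$ is virtually solvable. General results of Delzant and Campana on K\"ahler groups then apply.
\end{itemize}

The main point is (b). On a K\"ahler manifold, Bochner's formula is the sum of two identities, and only one of them contains the Ricci curvature. Where the gradient is at most a large constant we use the sum, and the $L^1$ bound for $\eta$ suffices. Where the gradient is larger we use the curvature-free identity. The difference of the two identities controls the transition between these regions.

Several ideas come from earlier work. Step (a) combines the equation of \cite{DPS93} with a regularization of the kind used for semistability of tangent sheaves in \cite{Cao13,Gue16}. The closest predecessor of (b) is \cite{GSS}, where the K\"ahler condition gives a logarithmic gradient estimate for eigenfunctions, followed by a capacity argument. Sums over the sheets of a cover are used in \cite{FGSW2}. The link between bounded harmonic functions and amenability of a deck group goes back to \cite{LS84}, and Appendix \ref{app:Nash} adapts Nash's entropy method \cite{Nas58}. In (c), forms with Hilbert coefficients come from Mok \cite{Mok95}, and the passage from finite-dimensionality and amenability to a positive virtual Betti number is Shalom's \cite{Sha04}. Exterior powers of such forms and the homotopy sequence of the Albanese map are also central in \cite{OAI}.

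Section \ref{sec:amenable} carries out (a) and (b), and Section \ref{sec:abelian} carries out (c) and (d). Two short arguments of a standard type are given in the appendices.

\section{Proof of amenability}\label{sec:amenable}

We first isolate a hypothesis that covers both theorems and passes to fibres. We then construct the metrics and prove the gradient estimate.

\subsection{Admissible resolutions}

Let $\pi:M\to X$ be a bimeromorphic morphism from a compact K\"ahler manifold $(M,\theta)$ of dimension $n$ onto a compact klt K\"ahler variety $(X,\omega_X)$. Put
\[
\beta=\pi^*\omega_X,\qquad M^\circ=M\setminus\Exc(\pi),\qquad \Gamma=\pi_1(M).
\]
The form $\beta$ is semipositive, and it is positive on $M^\circ$. By Takayama's theorem \cite[Theorem 1.1]{Tak03}, a resolution of a klt variety induces an isomorphism of fundamental groups. Thus $\Gamma\simeq\pi_1(X)$.

Call a quasi-psh function $f\not\equiv-\infty$ \emph{tame} if it is continuous as a map $M\to[-\infty,\infty)$ and smooth where it is finite. If $D=\sum d_iD_i$ is an effective $\R$-divisor, then $\log|s_D|^2:=\sum d_i\log|s_{D_i}|^2$ is tame; here $s_{D_i}$ is a defining section, measured in a smooth Hermitian metric.

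\begin{definition}\label{def:adm}
We say that $\pi$ is admissible if, for every $\epsilon>0$, there is an effective $\pi$-exceptional $\R$-divisor $E$ such that the class
\[
2\pi c_1(-K_M+E)+\epsilon\{\beta\}
\]
contains a positive current $\alpha+\ddbar f$, where $\alpha$ is smooth, $f$ is tame, and $e^{-f}\in L^p$ for some $p>1$.
\end{definition}

\begin{lemma}\label{lem:adm}
Under the hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:asym}, $X$ has an admissible resolution.
\end{lemma}

\begin{proof}
In the first case, let $(X,\Delta_0)$ be klt and let $\pi$ be a projective log resolution of $(X,\Delta+\Delta_0)$. For $0<s<1$, the boundary $\Delta_s=(1-s)\Delta+s\Delta_0$ is klt. Given $\epsilon$, choose $s$ so small that $-2\pi c_1(K_X+\Delta_s)+\epsilon\{\omega_X\}$ has a smooth semipositive representative $\alpha_0$. Write
\[
K_M+D=\pi^*(K_X+\Delta_s)+E,
\]
where $E\ge0$ is exceptional and $D$ has simple normal crossing support and coefficients in $[0,1)$. The current $\pi^*\alpha_0+2\pi[D]$ has the required form, with $f=\log|s_D|^2$.

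In the second case, take $M=X$, $\beta=\theta$ and $E=0$. Choose $f'$ with $\ric(\theta)+\ddbar f'\ge-\frac\epsilon2\theta$ and $e^{-f'}\in L^1$. By the openness theorem \cite{Ber13,GZ15}, $e^{-f'}\in L^p$ for some $p>1$. Demailly's regularization \cite[Theorem 3.2]{DP04} gives $f\ge f'$ with logarithmic poles, smooth off its poles, such that $\ric(\theta)+\ddbar f\ge-\epsilon\theta$. This $f$ is tame and $e^{-f}\in L^p$.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $\pi:M\to X$ be admissible.
\begin{enumerate}
\item Every finite \'etale cover of $M$ is an admissible resolution of a finite \'etale cover of $X$.
\item If $X\to Y$ is a surjective morphism with connected fibres onto a manifold, then $M_y\to X_y$ is admissible for almost every $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\pi_1(M)=\pi_1(X)$, the cover comes from $X$, and we pull back all the data.

(2) For general $y$, the fibre $M_y$ is smooth, $K_{M_y}=K_M|_{M_y}$, and $X_y$ is normal. Generic smoothness on a log resolution and adjunction show that $(X_y,\Delta_0|_{X_y})$ is klt. By counting dimensions, $M_y\not\subset\Exc(\pi)$ and $\pi(\Exc(\pi))\cap X_y$ has codimension at least two in $X_y$. So $M_y\to X_y$ is bimeromorphic, and exceptional divisors restrict to exceptional divisors. It suffices to check Definition \ref{def:adm} for $\epsilon=1/j$, $j\ge1$. By Fubini's theorem, for almost every $y$ each of the countably many functions $e^{-pf}$ involved is integrable on $M_y$, and we restrict the currents to $M_y$.
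\end{proof}

From now on $\pi:M\to X$ is admissible and $n\ge1$. We normalize $\int_M\theta^n=1$.

\subsection{Smooth metrics with almost nonnegative Ricci curvature}

We use Ko\l odziej's $L^\infty$ estimate in the following form. It holds for every smooth closed form $\beta\ge0$ with $\int_M\beta^n>0$.

\begin{theorem}[\cite{Kol98,EGZ08,DP10}]\label{thm:Linfty}
Given $p>1$ and $C_0$, there is $C$ such that $\sup\varphi-\inf\varphi\le C$ for every K\"ahler form $\omega=\beta+t\theta+\ddbar\varphi$ with $0<t\le1$ and $\|\omega^n/\theta^n\|_{L^p(\theta^n)}\le C_0$.
\end{theorem}

\begin{proposition}\label{prop:metrics}
Fix $\epsilon>0$. There are K\"ahler forms $\omega_k\in\{\beta+\theta/k\}$ and bounded measurable functions $\eta_k\ge0$ on $M$, for $k\ge1$, such that
\begin{enumerate}
\item $\ric(\omega_k)\ge-(\epsilon+\eta_k)\omega_k$;
\item $\delta_k:=\int_M\eta_k\,\omega_k^n\to0$ as $k\to\infty$;
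\item on each compact subset of $M^\circ$ we have $\omega_k^n\ge c\,\theta^n$, with $c>0$ independent of $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may depend on $\epsilon$ but not on $k$. Take $E,\alpha,f$ as in Definition \ref{def:adm}. Put $g=\log|s_E|^2$, so that $\Theta+\ddbar g=2\pi[E]$ for a smooth form $\Theta$. After adding a smooth function to $f$ and a constant to $g$, we may assume that
\[
\alpha=\ric(\theta)+\Theta+\epsilon\beta,\qquad f\le0,\qquad g\le0.
\]
Let $\kappa:\R\to\R$ be smooth and convex, constant on $(-\infty,-1]$, and the identity on $[0,\infty)$. Then $f_k=\kappa(f+k)-k$ is smooth, $f\le f_k\le0$, and $\alpha+\ddbar f_k\ge(1-\kappa'(f+k))\alpha$. Define $g_k$ in the same way. With $U_k=\{f+g<-k\}$, we obtain
\begin{equation}\label{eq:reg}
\begin{aligned}
\alpha+\ddbar f_k+C\mathbf 1_{U_k}\theta&\ge0,\\
\Xi_k:=\Theta+\ddbar g_k+C\mathbf 1_{U_k}\theta&\ge0.
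\end{aligned}
\end{equation}
By the Aubin--Yau theorem \cite{Aub78,Yau78}, there is a K\"ahler form $\omega_k=\beta+\theta/k+\ddbar\varphi_k$ with
\begin{equation}\label{eq:MA}
\omega_k^n=e^{\epsilon\varphi_k+g_k-f_k}\theta^n.
\end{equation}
By \eqref{eq:reg},
\[
\ric(\omega_k)+\epsilon\omega_k=\tfrac\epsilon k\theta+(\alpha+\ddbar f_k)-(\Theta+\ddbar g_k)\ge-\Xi_k.
\]
So (1) holds with $\eta_k=\tr_{\omega_k}\Xi_k$.

The volumes $V_k=\int_M\omega_k^n$ lie between two positive constants. Jensen's inequality gives $\int_M(\epsilon\varphi_k+g)\theta^n\le\log V_k$. As $\varphi_k$ is $C\theta$-psh, it follows that $\sup\varphi_k\le C$. Also $V_k\le e^{\epsilon\sup\varphi_k}\int_Me^{-f}\theta^n$, so $\sup\varphi_k\ge-C$. The density in \eqref{eq:MA} is now at most $Ce^{-f}\in L^p$, and Theorem \ref{thm:Linfty} gives $|\varphi_k|\le C$. Hence $\omega_k^n\ge c\,e^g\theta^n$, which proves (3).

Finally,
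\[
\frac{\delta_k}n=\int_M\Xi_k\wedge\omega_k^{n-1}\le 2\pi\int_E(\beta+\theta/k)^{n-1}+\frac Ck\int_M|f+g|\,\theta\wedge\omega_k^{n-1}.
\]
The first term tends to $2\pi\int_E\beta^{n-1}$, which is zero because $E$ is exceptional. The last integral is bounded by the Chern--Levine--Nirenberg inequality \cite[III.3.11]{Dem}, since $f+g$ is a fixed quasi-psh function and the $\omega_k$ have uniformly bounded local potentials. This proves (2).
\end{proof}

\subsection{A gradient estimate for the heat equation}\label{ss:heat}

Fix $\epsilon>0$ and put $T=1/\epsilon$. Lift the metrics $\omega_k$ to the universal cover $\tM$, and write $(\gamma u)(x)=u(\gamma^{-1}x)$ for $\gamma\in\Gamma$. Let $\Box u=\tr_{\omega_k}\ddbar u$, and let $H^k_t=e^{t\Box}$ be the heat semigroup on $\tM$. It preserves positivity, commutes with $\Gamma$, and satisfies $H_t^k1=1$.

For fixed $k$ and $u_0\in C_c^\infty(\tM)$, the function $H_t^ku_0$ and all its derivatives decay faster than any exponential of the distance, uniformly for $0\le t\le T$. This follows from the Gaussian bound of \cite{CLY81} and interior estimates, because $\tM$ has bounded geometry. It justifies the sums over $\Gamma$ and the integrations by parts below. We do not need this decay to be uniform in $k$.

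In this subsection, norms and integrals refer to $\omega_k$ and $\omega_k^n$.

\begin{proposition}\label{prop:gradient}
If $u_0\in C_c^\infty(\tM,\R)$ and $|u_0|\le1$, then
\[
\lim_{k\to\infty}\int_{\tM}\bigl(|\partial H_T^ku_0|^2-\epsilon\bigr)_+=0.
\]
\end{proposition}

\begin{proof}
Let $L>1$. Constants $C$ may depend on $\epsilon$ and $u_0$, but not on $k$ or $L$.

\smallskip
\emph{Step 1: the two Bochner identities.} Put $u=H_t^ku_0$. Using covariant derivatives in a unitary frame and summing over repeated indices, set
\begin{gather*}
w=|\partial u|^2=u_iu_{\bar i},\qquad A=u_{il}u_{\bar i\bar l},\qquad B=u_{i\bar l}u_{\bar il},\\
P_l=u_{il}u_{\bar i},\qquad Q_l=u_iu_{\bar il}.
\end{gather*}
Then
\begin{equation}\label{eq:PQ}
\partial w=P+Q,\qquad |P|^2\le wA,\qquad |Q|^2\le wB.
\end{equation}
Write $\dv P=\re\nabla_{\bar l}P_l$, so that $\Box=\dv\partial$ on real functions. Since the metric is K\"ahler, $u_{il\bar l}=(\Box u)_i+R_{i\bar j}u_j$ and $u_{\bar il\bar l}=(\Box u)_{\bar i}$. Also $\partial_tw=2\re\bigl((\Box u)_iu_{\bar i}\bigr)$. Therefore
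\begin{align}
\dv P&=A+\tfrac12\partial_tw+R_{i\bar j}u_ju_{\bar i}\ \ge\ A+\tfrac12\partial_tw-(\epsilon+\eta_k)w,\label{eq:P}\\
\dv Q&=B+\tfrac12\partial_tw.\label{eq:Q}
\end{align}

For a function or $1$-form $\phi$ on $\tM$ depending on $t$, put
\[
\widehat\phi=\int_0^T\sum_{\gamma\in\Gamma}\gamma^*\phi\;dt.
\]
This descends to $M$, and for functions $\int_M\widehat\phi=\int_0^T\!\int_{\tM}\phi$. By the Cauchy--Schwarz inequality, \eqref{eq:PQ} also holds for $\widehat w,\widehat A,\widehat B,\widehat P,\widehat Q$. The initial data satisfy
\[
\int_{\tM}(u_0^2+|\partial u_0|^2)\le C\int_M(\omega_k^n+\theta\wedge\omega_k^{n-1})\le C.
\]
Integrating \eqref{eq:Q} and $\partial_tu^2=\Box u^2-2w$, we get
\begin{equation}\label{eq:energy}
\int_M\bigl(\widehat B+\widehat w+\widehat{u^2}\bigr)\le C.
\end{equation}

\smallskip
\emph{Step 2: a truncated Hessian bound.} Let $\lambda=L/(L+\widehat w)$, so that $\partial\lambda=-\lambda^2(\widehat P+\widehat Q)/L$. Subtract \eqref{eq:Q} from \eqref{eq:P} and integrate by parts on $M$:
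\begin{align*}
\int_M\lambda\bigl(\widehat A-\widehat B-(\epsilon+\eta_k)\widehat w\bigr)
&\le\int_M\lambda\dv(\widehat P-\widehat Q)
=\int_M\frac{\lambda^2}L\bigl(|\widehat P|^2-|\widehat Q|^2\bigr)\\
&\le\int_M\frac{\lambda^2\widehat w}L\widehat A=\int_M(\lambda-\lambda^2)\widehat A.
\end{align*}
Since $\lambda\le1$ and $\lambda\widehat w\le L$, this and \eqref{eq:energy} give
\begin{equation}\label{eq:Hess}
\int_{\{\widehat w\le L\}}\widehat A\ \le\ 4\int_M\lambda^2\widehat A\ \le\ C+4L\delta_k.
\end{equation}

\smallskip
\emph{Step 3: patching.} Consider Bernstein's quantity $W=tw+u^2$. We have $\partial_tW=t\,\partial_tw+\Box u^2-w$ and $t\epsilon\le1$. The sum of \eqref{eq:P} and \eqref{eq:Q} gives the first inequality below, and \eqref{eq:Q} alone gives the second:
\begin{align}
\partial_tW&\le\Box W+T\eta_kw,\label{eq:W1}\\
\partial_tW&\le\dv Z,\qquad\text{where } Z=2tQ+2u\,\partial u.\label{eq:W2}
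\end{align}
By convexity, \eqref{eq:W1} holds weakly with $(W-1)_+$ in place of $W$. This function vanishes at $t=0$.

Define a Lipschitz function $\psi:M\to[0,1]$, independent of $t$, by
\[
\psi=\begin{cases}1&\text{if }\widehat w\le\sqrt L,\\
2-2\log\widehat w/\log L&\text{if }\sqrt L<\widehat w<L,\\
0&\text{if }\widehat w\ge L.\end{cases}
\]
Test the inequality for $(W-1)_+$ against $\psi$, test \eqref{eq:W2} against $1-\psi$, and add. Since $(W-1)_+\le W$, we obtain for $W_T=W(\cdot,T)$
\begin{align*}
\int_{\tM}(W_T-1)_+\le{}&\int_{\tM}(1-\psi)u_0^2+T\int_M\psi\,\eta_k\widehat w\\
&+\int_0^T\!\!\int_{\tM}|\partial\psi|\bigl(|\partial W|+|Z|\bigr).
\end{align*}
The first term is at most $C\Vol_{\omega_k}\{\widehat w>\sqrt L\}\le C/\sqrt L$ by \eqref{eq:energy}. The second is at most $TL\delta_k$. For the third, put $G=A+B+u^2$. By \eqref{eq:PQ}, almost everywhere
\[
|\partial W|+|Z|\le C\sqrt{wG},\qquad
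|\partial\psi|\le\frac C{\log L}\,\bigl(\widehat G/\widehat w\bigr)^{1/2}\,\mathbf 1_{\{\sqrt L<\widehat w<L\}}.
\]
By Cauchy--Schwarz on $\Gamma\times[0,T]$, the third term is thus at most $\frac C{\log L}\int_{\{\widehat w\le L\}}\widehat G$. Using \eqref{eq:energy} and \eqref{eq:Hess}, we conclude that
\[
\int_{\tM}(W_T-1)_+\le\frac C{\sqrt L}+TL\delta_k+\frac{C(1+L\delta_k)}{\log L}.
\]
Let $k\to\infty$ and then $L\to\infty$. As $w(\cdot,T)-\epsilon\le\epsilon(W_T-1)$, the proposition follows.
\end{proof}

\subsection{Amenability of \texorpdfstring{$\pi_1(X)$}{the fundamental group}}

Fix $0\le\chi\in C_c^\infty(\tM)$ with $\sum_\gamma\gamma\chi=1$. The next lemma says that no heat escapes to infinity as $k\to\infty$. Its proof does not involve curvature and is given in Appendix \ref{app:Nash}.

\begin{lemma}\label{lem:tight}
Fix $\epsilon$. For every $\tau>0$ there is a compact set $K\subset\tM$ such that $\int_{\tM\setminus K}(H_T^k\chi)\,\omega_k^n\le\tau$ for all $k$.
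\end{lemma}

\begin{theorem}\label{thm:amenable}
The group $\Gamma$ is amenable.
\end{theorem}

\begin{proof}
The preimage $\tM^\circ$ of $M^\circ$ is connected, being the complement of a proper analytic subset of $\tM$. Fix $0\le\rho\in C_c^\infty(\tM^\circ)$ with $\int\rho\,\theta^n=1$. For $s\in\Gamma$, the form $(\rho-s\rho)\theta^n$ has integral zero. It is therefore the differential of a form with compact support $K_s\subset\tM^\circ$. For smooth real $u$ we have $|\partial u|_\theta^2\le|\partial u|^2_{\omega_k}\tr_\theta\omega_k$. So Stokes' theorem and Cauchy--Schwarz give
\begin{equation}\label{eq:Stokes}
\Bigl|\int_{\tM}(\rho-s\rho)u\,\theta^n\Bigr|\le C_s\Bigl(\int_{K_s}|\partial u|^2_{\omega_k}\theta^n\Bigr)^{1/2}.
\end{equation}
The constant $C_s$ depends on neither $k$ nor $\epsilon$, because $\int_M\omega_k\wedge\theta^{n-1}\le\int_M(\beta+\theta)\wedge\theta^{n-1}$.

Now fix $\epsilon$, and define probability measures on $\Gamma$ by
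\[
\mu_k(\gamma)=\int_{\tM}\rho\,H_T^k(\gamma\chi)\,\theta^n.
\]
By Proposition \ref{prop:metrics}(3), $\mu_k(\gamma)\le C\int(\gamma^{-1}\rho)(H_T^k\chi)\,\omega_k^n$. With $K$ as in Lemma \ref{lem:tight}, the mass of $\mu_k$ outside the finite set $\{\gamma:\gamma K\cap\Supp\rho\neq\emptyset\}$ is then at most $C\tau$. So a subsequence of $(\mu_k)$ converges pointwise to a probability measure $\mu^\epsilon$.

Let $b:\Gamma\to[-1,1]$ have finite support, and put $u_0=\sum_\gamma b(\gamma)\gamma\chi$. Then $|u_0|\le1$ and
\[
\sum_\gamma b(\gamma)\bigl(\mu_k(\gamma)-\mu_k(s^{-1}\gamma)\bigr)=\int_{\tM}(\rho-s\rho)(H_T^ku_0)\,\theta^n.
\]
Propositions \ref{prop:gradient} and \ref{prop:metrics}(3) give
\[
\limsup_{k\to\infty}\int_{K_s}|\partial H_T^ku_0|^2_{\omega_k}\theta^n\le\epsilon\int_{K_s}\theta^n.
\]
Apply \eqref{eq:Stokes}, let $k\to\infty$ along the subsequence, and take the supremum over $b$. This yields
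\[
\|\mu^\epsilon-s\mu^\epsilon\|_{\ell^1(\Gamma)}\le C_s'\sqrt\epsilon\qquad\text{for every }s\in\Gamma,
\]
with $C'_s$ independent of $\epsilon$. Any weak-$*$ cluster point of $\mu^\epsilon$ in $\ell^\infty(\Gamma)^*$, as $\epsilon\to0$, is an invariant mean.
\end{proof}

\section{From amenability to almost abelianity of \texorpdfstring{$\pi_1(X)$}{the fundamental group}}\label{sec:abelian}

The metrics are needed only once more, for the following proposition.

\begin{proposition}\label{prop:forms}
Let $\cH$ be a complex Hilbert space with a unitary action of $\Gamma$. Let $\sigma\neq0$ be an equivariant holomorphic $\cH$-valued $1$-form on $\tM$, and let $r$ be the maximal rank of the maps $\sigma_x:T_x^{1,0}\tM\to\cH$. Then
\begin{enumerate}
\item the values of $\sigma$ span a subspace of dimension $r$;
\item on $\tM^\circ$, the rank of $\sigma$ is $r$ outside an analytic set of codimension at least two.
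\end{enumerate}
\end{proposition}

\begin{proof}
At each point, the values of the $\Lambda^r\cH$-valued $r$-form $\Lambda^r\sigma$ lie in a line. Locally we can therefore write
\[
\Lambda^r\sigma=\xi\otimes e,
\]
where $\xi$ is a scalar holomorphic $r$-form whose zero set has codimension at least two, and $e$ is a holomorphic map to $\Lambda^r\cH$. To find $\xi$, take a nonzero scalar component of $\Lambda^r\sigma$ and divide it by the greatest common divisor of its coefficients. Then $e$ is holomorphic off the zeros of $\xi$ and extends by Hartogs' theorem. The factors are unique up to a unit. Hence $S=\ddbar\log|e|^2$ is a well-defined closed positive current, and it descends to $M$.

Bochner's formula for holomorphic forms and Proposition \ref{prop:metrics}(1) give $\Box|\xi|^2\ge|\nabla\xi|^2-r(\epsilon+\eta_k)|\xi|^2$. Since $\bigl|\partial|\xi|^2\bigr|\le|\xi||\nabla\xi|$, we get $\Box\log(|\xi|^2+c)\ge-r(\epsilon+\eta_k)$ for every $c>0$. Letting $c\to0$, we find
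\[
\Box\log|\Lambda^r\sigma|^2\ge\tr_{\omega_k}S-r(\epsilon+\eta_k)
\]
in the sense of distributions on $M$. Integrating, and using $\omega_k\in\{\beta+\theta/k\}$, we obtain
\[
n\int_MS\wedge\beta^{n-1}\le n\int_MS\wedge\omega_k^{n-1}\le r\epsilon\int_M(\beta+\theta)^n+r\delta_k.
\]
Let $k\to\infty$ and then $\epsilon\to0$. As $\beta>0$ on $M^\circ$, we get $S=0$ there.

Thus $\log|e|^2$ is pluriharmonic on $\tM^\circ$. In particular $e$ has no zeros there, which gives (2). Moreover
\[
0=|e|^4\,\partial_j\partial_{\bar j}\log|e|^2=|e|^2|\partial_je|^2-|\langle\partial_je,e\rangle|^2,
\]
so $\partial_je\in\C e$, and the line $\C e$ is locally constant. Where $\sigma$ has rank $r$, this line determines the image of $\sigma$. So the image is constant on a dense connected open set, which gives (1).
\end{proof}

\subsection{The Albanese map and its homotopy sequence}

\begin{proposition}\label{prop:Alb}
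The Albanese map $a:M\to\Alb_M$ is surjective with connected fibres. For a general fibre $F$, the sequence
\[
\pi_1(F)\longrightarrow\Gamma\xrightarrow{\ a_*\ }\pi_1(\Alb_M)\longrightarrow1
\]
is exact.
\end{proposition}

\begin{proof}
We may assume that $q=\dim\Alb_M>0$. By construction $a_*$ is surjective, and the values of the $\C^q$-valued form $da$ span $\C^q$. Apply Proposition \ref{prop:forms} to $da$, with the trivial action on $\C^q$. We get $r=q$, so $a$ is surjective.

Since $\pi_1(M)=\pi_1(X)$, the restriction of $a$ to a fibre of $\pi$ lifts to $\C^q$ and is therefore constant. As $X$ is normal, $a$ descends to a morphism $a_X:X\to\Alb_M$. By Proposition \ref{prop:forms}(2), $a_X$ is a submersion on a smooth open set $X'\subset X$ whose complement is analytic of codimension at least two. A nonempty set that is locally defined by one equation has codimension at most one. Hence:
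\begin{itemize}
\item[$(*)$] if $X\to Y$ is a surjective morphism and $R\ne\emptyset$ is a hypersurface in a smooth open subset of $Y$, then the preimage of $R$ meets $X'$.
\end{itemize}

Let $X\to Y\xrightarrow{\nu}\Alb_M$ be the Stein factorization of $a_X$. By $(*)$, the Jacobian of $\nu$ has no zeros on the regular locus of the normal variety $Y$. By purity of the branch locus, $\nu$ is \'etale. As $a_*$ is surjective, $\nu$ is an isomorphism. So the fibres of $a$ are connected.

For exactness we argue as in \cite[Lemma 1.5]{Nor83}. Let $D$ be the set of critical values of $a$, and put $M^*=a^{-1}(\Alb_M\setminus D)$. The map $\pi_1(M^*)\to\Gamma$ is surjective; call its kernel $J$. By Ehresmann's theorem, the sequence
\begin{equation}\label{eq:bundle}
\pi_1(F)\to\pi_1(M^*)\to\pi_1(\Alb_M\setminus D)\to1
\end{equation}
is exact. The kernel $J'$ of $\pi_1(\Alb_M\setminus D)\to\pi_1(\Alb_M)$ is normally generated by one meridian for each divisorial component of $D$. By $(*)$, each such component contains a smooth point of $D$ near which $a$ has a local section. The meridian therefore lifts to a loop in $M^*$ that bounds a disc in $M$. Hence $J$ maps onto $J'$. So each element of $\ker a_*$ has a lift to $\pi_1(M^*)$ that is trivial in $\pi_1(\Alb_M\setminus D)$. By \eqref{eq:bundle}, it comes from $\pi_1(F)$.
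\end{proof}

\subsection{A finite cover with positive irregularity}

An infinite amenable group does not have Kazhdan's property (T). So the following result applies when $\Gamma$ is infinite.

\begin{theorem}[Mok \cite{Mok95}, Korevaar--Schoen \cite{KS97}]\label{thm:MKS}
Suppose that the fundamental group of a compact Riemannian manifold does not have property {\rm(T)}. Then it has an affine isometric action on a real Hilbert space which admits a nonconstant equivariant harmonic map from the universal cover.
\end{theorem}

\begin{lemma}\label{lem:b1}
If $\Gamma$ is infinite, then some finite \'etale cover of $M$ has $b_1>0$.
\end{lemma}

\begin{proof}
Let $u:\tM\to\cH_\R$ be the harmonic map given by Theorems \ref{thm:amenable} and \ref{thm:MKS} for the metric $\theta$. Define $Q$ and $B$ as in \S\ref{ss:heat}, using $\theta$ and summing over the components of $u$. Both descend to $M$, and \eqref{eq:Q} reads $\dv Q=B$. Integrating over $M$ gives $B=0$. So $\partial u$ is an equivariant holomorphic $1$-form with values in $\cH_\R\otimes\C$.

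By Proposition \ref{prop:forms}(1), the affine hull of $u(\tM)$ has finite dimension $m$. It is $\Gamma$-invariant, so we get a homomorphism
\[
\Gamma\to\operatorname{Isom}(\R^m)\subset\operatorname{GL}_{m+1}(\R).
\]
Its image is infinite, since otherwise $u$ would descend to a compact cover of $M$ and be constant. The image is also amenable, so it has no non-Abelian free subgroup. By the Tits alternative \cite{Tit72}, such a subgroup of $\operatorname{GL}_{m+1}(\R)$ has a solvable subgroup of finite index. In the derived series of that subgroup, the last term of finite index is finitely generated and has infinite abelianization. Its preimage in $\Gamma$ defines the required cover.
\end{proof}

\subsection{Proof of the main theorems}

We need two general facts about K\"ahler groups. A short proof of the second is recalled in Appendix \ref{app:Campana}.

\begin{theorem}[Delzant \cite{Del10}]\label{thm:Delzant}
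If the fundamental group of a compact K\"ahler manifold is solvable, then it is virtually nilpotent.
\end{theorem}

\begin{lemma}[Campana \cite{Cam95}]\label{lem:Campana}
Suppose that a compact K\"ahler manifold has surjective Albanese map and torsion-free nilpotent fundamental group. Then this group is Abelian.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:asym}]
By Lemma \ref{lem:adm}, it suffices to show that $\Gamma$ is almost Abelian for every admissible $\pi:M\to X$. We use induction on $n$; the case $n=0$ is trivial. By Lemma \ref{lem:inherit}(1), we may replace $\Gamma$ by a subgroup of finite index at any point.

We may assume that $\Gamma$ is infinite, and then, by Lemma \ref{lem:b1}, that $q=\dim\Alb_M>0$. We saw in the proof of Proposition \ref{prop:Alb} that $a$ factors through $X$. By Lemma \ref{lem:inherit}(2), almost every fibre $F$ of $a$ is therefore an admissible resolution, of dimension $n-q<n$. By induction, $\pi_1(F)$ is almost Abelian.

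By Proposition \ref{prop:Alb}, $\Gamma$ has a finitely generated almost Abelian normal subgroup with quotient $\Z^{2q}$. Virtually polycyclic groups are closed under extensions, so $\Gamma$ is virtually polycyclic. We may thus assume that it is solvable. By Theorem \ref{thm:Delzant} we may assume that it is nilpotent, and, since it is finitely generated, also torsion-free. The Albanese map of the corresponding cover is surjective by Proposition \ref{prop:Alb}. Lemma \ref{lem:Campana} now shows that $\Gamma$ is Abelian.
\end{proof}

\appendix

\section{An entropy bound for the heat flow}\label{app:Nash}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
Integrals of functions and unlabelled norms refer to $\omega_k$, and constants are independent of $k$. Let $|\gamma|$ be a word length on $\Gamma$. Choose $N>1$ with $\sum_\gamma N^{-|\gamma|}<\infty$, and put
\[
h=\sum_\gamma N^{-|\gamma|}\,\gamma\chi>0.
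\]
The elements $\gamma$ for which $\Supp(\gamma\chi)$ contains a given point are bounded in number, and their lengths differ by a bounded amount. Hence $|d\log h|_\theta\le C$. In particular, $1/h$ grows at most exponentially. Since $\int_{\tM}\gamma\chi=V_k\le C$, the integrals $\int_{\tM\setminus K}h$ tend to zero as $K$ exhausts $\tM$, uniformly in $k$.

Put $v=H_t^k\chi$, so that $\sum_\gamma\gamma v=1$. Let $\Phi(y)=(1+y)\log(1+y)-y$ and $z=\Phi'(v/h)=\log(1+v/h)$. Then $\partial v=(v+h)\partial z+v\,\partial\log h$, and so
\begin{align*}
\frac d{dt}\int_{\tM}h\,\Phi(v/h)&=-\int_{\tM}\Bigl((v+h)|\partial z|^2+v\re\langle\partial z,\partial\log h\rangle\Bigr)\\
&\le\frac14\int_{\tM}v\,|\partial\log h|^2\le C\int_{\tM}v\tr_{\omega_k}\theta\\
&=Cn\int_M\theta\wedge\omega_k^{n-1}\le C.
\end{align*}
At $t=0$, the integrand $h\Phi(\chi/h)$ is a fixed function with compact support. Hence $\int_{\tM}h\,\Phi(v/h)\le C$ at $t=T$.

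The ratio $\Phi(y)/y$ increases from $0$ to $\infty$. For $R>0$, splitting according to whether $v\le Rh$ or not, we get at $t=T$
\[
\int_{\tM\setminus K}v\le R\int_{\tM\setminus K}h+\frac{CR}{\Phi(R)}.
\]
Choose first $R$ and then $K$ large.
\end{proof}

\section{Nilpotent K\"ahler groups and the Albanese map}\label{app:Campana}

\begin{proof}[Proof of Lemma \ref{lem:Campana}]
Let $a:M\to\Alb_M$ be the Albanese map. Put $\Gamma=\pi_1(M)$, $\Lambda=\pi_1(\Alb_M)$ and $N=\ker a_*$. Consider the exact sequence
\[
H^1(\Lambda,\R)\to H^1(\Gamma,\R)\to\Hom(N,\R)^\Gamma\to H^2(\Lambda,\R)\to H^2(\Gamma,\R).
\]
The first arrow is an isomorphism by the construction of $\Alb_M$. The last arrow, followed by $H^2(\Gamma,\R)\to H^2(M,\R)$, is $a^*$. This is injective, because $a$ is surjective and $M$ is compact K\"ahler. Hence $\Hom(N,\R)^\Gamma=0$.

As $\Gamma$ is nilpotent, it acts unipotently on the finite-dimensional space $\Hom(N,\R)$. Having no nonzero invariant vector, this space is zero. A nontrivial finitely generated torsion-free nilpotent group maps onto $\Z$. So $N=1$ and $\Gamma\simeq\Lambda$.
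\end{proof}

\end{document}
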